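# Tight Rates for Certifying Strategies in Black-Box Extensive-Form Games with Unknown Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

When a game is available only through a simulator, we would like to find a good strategy and also prove that it is good. Zhang and Sandholm (2021) showed that playthroughs suffice for this, with a convergence bound that depends on the number of game nodes expanded. We give an algorithm that certifies an $\varepsilon$-equilibrium with probability $1-\delta$ after
$$O\big(D(\log^2 D+\log(1/\delta))/\varepsilon^2\big)$$
playthroughs, where $D$ counts only the player sequences that it discovers. The algorithm needs no prior knowledge of the game, and the bound does not depend on depth. With per-step rewards, it closes the depth gap between known and unknown trees left by Fiegel et al. (2023).

The underlying regret bound is optimal up to a constant. In particular, the squared logarithm is necessary, although one logarithm suffices when the tree is known. For algorithms that control both players, we prove a lower bound of $\Omega(D\log(D/\delta)/\varepsilon^2)$ and match it when $\varepsilon$ or $\delta$ is small. A factor $\log D$ remains open otherwise.

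## 1 Introduction

The exploitability of a strategy is normally measured by computing a best response, which requires a description of the whole game. A simulator provides no such description. In that setting, an exploitability guarantee has to be built from the same playthroughs that were used to learn the strategy.

Zhang and Sandholm (2021), building on their earlier notion of certificate (2020), did this with confidence sequences. Their main theorem bounds the expected cumulative uncertainty of any exploration policy after $T$ playthroughs by
$$2C_T\sqrt{2TM}+N_T .$$
Here $N_T$ is the number of nodes expanded, $C_T$ is the number of nature nodes among them, and $M$ is nature's branching factor plus a logarithmic term. This gives certificates at rate $\tilde O(N_T/\sqrt T)$.

A parallel line of work bounds regret in terms of the number $D$ of a player's sequences, which can be far smaller than the number of nodes. Farina and Sandholm (2021) and Kozuno et al. (2021) treated unknown trees. Bai et al. (2022) obtained the right power of $D$ for known trees; see also Maiti et al. (2025) and Pasteris et al. (2026). The best bounds we know of are due to Fiegel et al. (2023). For games with $H$ steps and a reward in $[0,1]$ at each step, they prove high-probability regret
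$$O\Big(\sqrt{HDT\log(D/\delta)}\Big)\ \text{ for known trees},\qquad O\Big(H\sqrt{DT\log T\,\log(DT/\delta)}\Big)\ \text{ for unknown trees}.$$
These are worst-case bounds in terms of the full game, and the second algorithm is tuned using $D$ and $T$.

In this paper, we determine the optimal regret for unknown trees and make the guarantee certifiable.

1. We construct a confidence sequence whose cumulative uncertainty is controlled by the number of sequences *discovered*, under any exploration policy (Theorem 5.4). The resulting anytime certificate replaces $\tilde O(N_T/\sqrt T)$ by $\tilde O(\sqrt{D_T/T})$, where $D_T\le N_T$ is that number (Corollary 6.4).
2. In the setting of Fiegel et al., our regret for unknown trees is $O\big(\sqrt{HDT(\log^2D+\log(1/\delta))}\big)$. This saves a factor $\sqrt H$ and removes all logarithms of $T$. If the *total* reward lies in $[0,1]$, depth does not appear at all (Theorem 6.2).
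3. It is natural to conjecture that the known-tree rate can be attained on unknown trees. We disprove this. With total reward in $[0,1]$, the minimax regret is $\Theta\big(\sqrt{DT(\log^2D+\log(1/\delta))}\big)$ (Theorem 6.5).
4. Every algorithm needs $\Omega(D\log(D/\delta)/\varepsilon^2)$ playthroughs to find an $\varepsilon$-equilibrium (Theorem 4.1). We attain this when $\log(1/\delta)\ge\log^2D$ or $\varepsilon\le D^{-2}$.

Several of our tools are borrowed. The loss estimates use implicit exploration (Kocák et al. 2014; Neu 2015). Offsetting estimation error by a bias that grows as a probability falls comes from Agarwal et al. (2017), Lee et al. (2020), and Zimmert and Lattimore (2022). Our regularizer interpolates between entropy and the log-barrier (Foster et al. 2016), in the spirit of hybrid regularizers (Bubeck et al. 2018). The proof of Theorem 6.5 uses a device of Bacchiocchi et al. (2026), in which an action stays good only until it has been played a fixed number of times. They obtain one logarithm from it in multi-armed bandits. Our second logarithm comes from a random tree that forces the learner to defend against this device at every time scale.

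## 2 Notation and Background

We consider finite extensive-form games with perfect recall and player set $\mathcal P$. We usually fix one player and omit her index. Her *sequences* are the empty sequence and the pairs $Ia$, where $I$ is one of her information sets (*infosets*) and $a$ is an action at $I$. They form a tree $S$. We identify a strategy with its sequence form $x\in[0,1]^S$, where $x(s)$ is the product of her action probabilities along $s$. Logarithms are natural unless marked.

### Losses

In playthrough $t$, the player is charged $\ell_t(s)\in[0,1]$ at each sequence $s$ on her path, and $0$ elsewhere. Her loss is $|\ell_t|=\sum_s\ell_t(s)$. We assume that $S$ can be split into $H$ *classes* so that each playthrough has at most one nonzero charge per class. We consider two cases.

1. **Total reward in $[0,1]$**, as in Zhang and Sandholm (2021). Charge one minus the total reward to the player's last sequence. Then $H=1$, whatever the depth.
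2. **$H$ steps with rewards in $[0,1]$**, as in Fiegel et al. (2023). Charge one minus the $h$th reward to her sequence of length $h$.

Statements that do not mention $H$ refer to the first case. In both cases, perfect recall gives a vector $g_t\in[0,1]^S$, determined by nature and the other players' strategies, such that strategy $x$ has expected charge $x(s)g_t(s)$ at $s$.

### Regret and Equilibrium

If the player uses $x^t$ at time $t$, her *regret* is
$$R_T=\max_x\sum_{t=1}^T\langle x^t-x,g_t\rangle .$$
The *average profile* is the uniform mixture of the $T$ profiles played. It is a coarse-correlated equilibrium with gap $R_{i,T}/T$ for player $i$. In a two-player zero-sum game (that is, with constant total reward), the pair of average strategies has Nash gap $(R_{1,T}+R_{2,T})/T$. There, an *$\varepsilon$-equilibrium* is a profile with Nash gap at most $\varepsilon$.

## 3 Black-Box Model and Problem Statement

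The black box plays the game from the root under a profile of our choice. Our algorithms use only what each player sees: her infosets, the actions available at them, and her charges. We call a rule that chooses $x^t$ from this information a *learner*. The other players may choose their strategies adaptively, using everything that happened before time $t$. We write $\mathbb E_t$ for expectation given the past and the strategies chosen at time $t$.

Let $S_t$ consist of the empty sequence and all $Ia$ such that $I$ was visited before time $t$. These are the *discovered* sequences. Each nonempty one labels a distinct edge of the expanded game tree, so $|S_t|\le N_t$.

Following Zhang and Sandholm (2021), we want to maintain a profile together with bounds on its equilibrium gaps. The bounds must hold with high probability and be computable from the playthroughs alone.

## 4 Lower Bound

We begin with a limit that applies even to an algorithm that knows the tree, sees every node, and controls both players. The argument is of the kind used in noisy computation (Feige et al. 1994).

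Let $\varepsilon\le1/8$, $\delta\le1/4$, $\Delta=2\varepsilon$, and $\theta\in\{\pm1\}^m$. Player 1 picks $j\in\{1,\dots,m\}$. Player 2 sees $j$ and picks $a\in\{\pm1\}$. Nature gives Player 1 reward $1$ with probability $1/2+a\theta_j\Delta$, and $0$ otherwise.

A best response by Player 2 always holds Player 1 to $1/2-\Delta$. In an $\varepsilon$-equilibrium, Player 2 therefore plays $a=\theta_j$ with probability at most $1/4$ at *every* $j$. So an $\varepsilon$-equilibrium reveals $\theta$.

Draw $\theta$ uniformly, and suppose an algorithm uses $\tau$ playthroughs with $\mathbb E\tau<\infty$. Let $Y_j$ be the final log-likelihood ratio of $\theta_j=1$ against $\theta_j=-1$. Each playthrough raises $\sum_j\theta_jY_j$ in expectation by
$$2\Delta\log\frac{1+2\Delta}{1-2\Delta}\le64\varepsilon^2 .$$
Given the transcript, the $\theta_j$ are independent with means $\tanh(Y_j/2)$. Since $y\tanh(y/2)\ge|y|-1$, we get $\mathbb E\sum_j|Y_j|\le m+64\varepsilon^2\,\mathbb E\tau$. Hence, with probability at least $1/2$, the average of the $|Y_j|$ is at most $A=2+128\varepsilon^2\,\mathbb E\tau/m$.

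Any guess of $\theta_j$ is wrong with posterior probability at least $e^{-|Y_j|}/2$. On the event above, Jensen's inequality shows that all guesses are right with probability at most $\exp(-me^{-A}/2)$. A failure probability of at most $\delta$ thus requires $me^{-A}/2\le-\log(1-2\delta)\le4\delta$. Rearranging gives the following.

**Theorem 4.1.** *Let $\varepsilon\le1/8$ and $\delta\le1/4$. In the games above, the players have $m+1$ and $2m+1$ sequences. Any algorithm that finds an $\varepsilon$-equilibrium of each with probability $1-\delta$ uses, on one of them, at least*
$$\frac{m}{128\,\varepsilon^2}\log\frac{m}{60\,\delta}$$
*playthroughs in expectation.*

Compared with the lower bound of Fiegel et al. (2023), the new feature is the factor $m$ inside the logarithm.

## 5 Exploration and Confidence Sequences

The confidence sequence of Zhang and Sandholm bounds the value of every profile. A certificate needs less: it only has to bound each player's deviations against the play that actually occurred. We therefore work on the player's own tree. An *exploration policy* is any rule that chooses $x^t$ from the past.

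**Definition 5.1.** Fix $\eta\in(0,1]$, and set
$$n_t=|S_t|+H,\qquad L_t=\log(5n_t),\qquad \kappa_t=H/n_t .$$
The *confidence sequence* $\tilde g_1,\tilde g_2,\dots$ is built as follows. At each time $t$:

1. Obtain $x^t$ from the exploration policy, and play once.
2. For $s\in S_t$, let the *level* $\lambda_t(s)$ be the largest power of two that is at most $x^t(s)+\kappa_t$. Call the pair $(s,\lambda_t(s))$ an *active cell*. A cell is *opened* the first time it is active.
3. For $s\in S_t$, let
$$\hat g_t(s)=\frac{\ell_t(s)}{x^t(s)+\eta\lambda_t(s)},\qquad b_t(s)=\frac{4L_t}{\eta\lambda_t(s)}\,\mathbf 1\{(s,\lambda_t(s))\text{ is opened at time }t\}.$$
Both vectors are zero outside $S_t$.
4. Set $\tilde g_t=\hat g_t-b_t$.

The bonus $b_t$ pays in advance for the estimation error that a sequence will accumulate at its current level. It is large only where $x^t$ is small, so it costs the played strategy $O(L_t/\eta)$ per cell.

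Given $\delta\in(0,1)$, write $\iota=\log(3e/\delta)$.

**Definition 5.2.** The *cumulative uncertainty* and the *certified regret* are
$$U_T=\sum_{t=1}^T\big(|\ell_t|-\langle x^t,\tilde g_t\rangle\big)+\frac{\eta HT}{8}+\frac{3n_T\iota}{\eta},\qquad \bar R_T=U_T+\max_x\sum_{t=1}^T\langle x^t-x,\tilde g_t\rangle .$$

Both are observable. The maximum takes one pass over the discovered tree.

**Theorem 5.3 (Correctness).** *For any exploration policy and any opponents, with probability at least $1-2\delta/3$, we have $R_T\le\bar R_T$ for all $T$.*

Proofs are in the appendix. The next result is our counterpart of the main theorem of Zhang and Sandholm.

**Theorem 5.4.** *For any exploration policy and any opponents, with probability at least $1-\delta/3$, for all $T$,*
$$U_T\le\frac{17}{8}\eta HT+\frac{n_T}{\eta}\big(12L_T^2+6\iota\big).$$

The bound involves neither the number of nodes nor the undiscovered part of the game. For example, in a $k\times k$ matrix game with noisy payoffs, $C_T$ can reach $k^2$, whereas $n_T\le k+2$. The earlier bound can still be smaller in games with very few nature nodes. Alternating playthroughs between the two methods gives the better guarantee up to a constant.

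## 6 Solving Games via Regret Minimization

It remains to choose $x^t$ so that the second term of $\bar R_T$ is small. For $\kappa>0$, define
$$\phi_\kappa(v)=\int_v^1\frac1\kappa\log\Big(1+\frac\kappa r\Big)\,dr,\qquad\text{so that}\qquad\phi_\kappa''(v)=\frac1{v(v+\kappa)} .$$
Above $\kappa$, this function behaves like the log-barrier, which requires no information about the shape of the tree. Below $\kappa$, it behaves like entropy, which keeps its range independent of $T$.

**Algorithm 6.1** (Certificate-finding on an unknown tree). Given $\eta$, for $t=1,2,\dots$:

1. Let $x^t$ minimize
$$\Big\langle x,\sum_{\tau<t}\tilde g_\tau\Big\rangle+\frac{32L_t}{\eta}\sum_{s\in S_t}\phi_{\kappa_t}(x(s))$$
over strategies on the discovered tree. At undiscovered infosets, play uniformly.
2. Play once, and form $\tilde g_t$ as in Definition 5.1.

Each iteration solves a convex program in $|S_t|$ variables. The convergence bounds below assume an exact solution. The correctness of $\bar R_T$ does not.

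### Convergence Rate

**Theorem 6.2.** *Against any opponents, with probability at least $1-\delta$, Algorithm 6.1 satisfies, for all $T$,*
$$R_T\le\bar R_T\le3\eta HT+\frac{n_T}{\eta}\big(50L_T^2+7\iota\big).$$

Tuning $\eta$ for given $T$ and $D=|S|\ge H$ yields regret $O\big(\sqrt{HDT(\log^2D+\log(1/\delta))}\big)$. Neither quantity is needed in order to find an equilibrium.

**Corollary 6.3.** *Let $\varepsilon\le H$. Let every player run Algorithm 6.1 with $\eta=\varepsilon/(12H)$ and failure probability $\delta/|\mathcal P|$. Stop once $\bar R_{i,T}\le\varepsilon T/2$ for all $i$. With probability at least $1-\delta$, the average profile is a coarse-correlated $\varepsilon$-equilibrium (an $\varepsilon$-equilibrium in the two-player zero-sum case), and the stopping time satisfies*
$$T=O\bigg(\frac{Hn\big(\log^2n+\log(|\mathcal P|/\delta)\big)}{\varepsilon^2}\bigg),\qquad n=\max_in_{i,T}.$$

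Restarts remove the parameter $\eta$ and give a guarantee in the form that Zhang and Sandholm ask for.

**Corollary 6.4.** *There is a parameter-free learner that reports a number $\varepsilon_t$ at each time $t\ge2$ such that, with probability at least $1-t^{-2}$,*
$$\frac{R_t}{t}\le\varepsilon_t=O\Bigg(\sqrt{\frac{n_t(\log^2n_t+\log t)}{t}}\Bigg).$$

Here a single computable bound is both correct and convergent. Zhang and Sandholm needed two bounds for their regret-based algorithm, and asked whether a different confidence sequence could avoid this.

The term $\log^2n_T$ arises because each sequence has about $\log n_T$ levels and pays about $\log n_T$ at each. No learner can avoid it.

**Theorem 6.5.** *There are constants $c,D_0>0$ with the following property. Let $D\ge D_0$, $\delta\le1/100$, and $T\ge D(\log^2D+\log(1/\delta))$. Suppose a learner, which may depend on $D$, $T$ and $\delta$, guarantees $R_T\le r$ with probability $1-\delta$ against every opponent in every game where it has at most $D$ sequences. Then*
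$$r\ge c\sqrt{DT\big(\log^2D+\log(1/\delta)\big)} .$$

Together with Theorem 6.2, this determines the minimax regret on unknown trees up to a constant. The construction is in Appendix B.

### The Cases of Known Trees and High Precision

When the tree is known, one level per sequence suffices. The following is a depth-free version, for total rewards, of the known-tree bound of Fiegel et al. (2023).

**Proposition 6.6.** *Given the tree $S$, with $D=|S|\ge2$, and given $\eta\in(0,1]$, a learner can guarantee with probability $1-\delta$ that $R_T=O(\eta T+D\log(D/\delta)/\eta)$ for all $T$.*

For constant $\delta$, not knowing the tree therefore costs a factor $\Theta(\sqrt{\log D})$ in minimax regret; the matching known-tree lower bound follows from Theorem 4.1 by self-play. An algorithm that controls both players can avoid this cost at high precision, by exploring first.

**Theorem 6.7.** *Consider two-player zero-sum games with $D$ sequences in total. There is an algorithm with no prior knowledge of the game that, with probability $1-\delta$, finds an $\varepsilon$-equilibrium in*
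$$O\big(D\log(D/\delta)\,(\varepsilon^{-2}+D^2\varepsilon^{-1})\big)$$
*playthroughs.*

By Theorem 4.1, Corollary 6.3 and Theorem 6.7, the minimax sample complexity is $\Theta(D\log(D/\delta)/\varepsilon^2)$ whenever $\log(1/\delta)\ge\log^2D$ or $\varepsilon\le D^{-2}$.

## 7 Conclusion and Future Research

We gave black-box exploitability certificates whose cost is nearly linear in the number of discovered sequences, and showed that the underlying regret bound is optimal up to a constant. Two questions remain.

1. We have not determined the exact sample complexity of equilibrium finding when $\varepsilon>D^{-2}$ and $\log(1/\delta)<\log^2D$. Our bounds there differ by at most a factor $O(\log D)$. Theorem 6.5 rules out closing the gap with a better regret minimizer. It does not apply to algorithms that coordinate the players or replay past strategies.
2. Can the same rate be achieved with updates confined to the sampled path?

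## Appendix A: Proofs of Theorems

We use Ville's inequality: a nonnegative supermartingale started at $1$ ever exceeds $1/\delta$ with probability at most $\delta$. Suppose there is one such supermartingale $Z^h$ for each of the $H$ classes. Applying Ville's inequality to their average, and then the AM–GM inequality, shows that with probability at least $1-\delta/3$,
$$\sum_{h=1}^H\log Z^h_T\le H\log(3/\delta)\quad\text{for all }T. \tag{1}$$

### A.1 Theorem 5.3

The first lemma is the implicit-exploration inequality of Neu (2015), in the form we need.

**Lemma A.1.** *Let $A$ be a subset of one class, and let $\gamma(s)>0$ and $0\le\alpha(s)\le\gamma(s)$ for $s\in A$, all fixed before playthrough $t$. Then*
$$\mathbb E_t\exp\sum_{s\in A}\alpha(s)\Big(\frac{\ell_t(s)}{x^t(s)+\gamma(s)}-g_t(s)\Big)\le1 .$$

*Proof.* Let $z(s)=\alpha(s)\ell_t(s)/x^t(s)$, with $z(s)=0$ if $x^t(s)=0$. Since $\gamma(s)\ge\alpha(s)\ell_t(s)$,
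$$\frac{\alpha(s)\ell_t(s)}{x^t(s)+\gamma(s)}\le\frac{z(s)}{1+z(s)}\le\log(1+z(s)).$$
At most one $z(s)$ is nonzero, so $\prod_s(1+z(s))=1+\sum_sz(s)$. Its expectation is at most $1+\sum_s\alpha(s)g_t(s)\le\exp\sum_s\alpha(s)g_t(s)$. ∎

By the definition of levels,
$$\kappa_t/2<\lambda_t(s)\le x^t(s)+\kappa_t<2\lambda_t(s),\qquad\lambda_t(s)\le1. \tag{2}$$
Every level used by time $T$ is thus a power of two in $(1/(2n_T),1]$. There are at most $\log_2(4n_T)\le1.5L_T$ of these, so at most $1.5\,n_TL_T$ cells are opened by time $T$.

For a cell $c=(s,\lambda)$ opened at time $t$, set $\pi_c=e^{-4L_t}=(5n_t)^{-4}$. The $j$th cell to be opened has $j+1\le(5n_t)^2$, so $\sum_c\pi_c\le\sum_{j\ge1}(j+1)^{-2}\le1$. Define
$$M_c(T)=\sum_{t\le T:\ c\text{ active at }t}\eta\lambda\,\big(\hat g_t(s)-g_t(s)\big),\qquad Z^h_T=\prod_c\frac{1+\pi_ce^{M_c(T)}}{1+\pi_c},$$
where the product is over the cells of class $h$ opened by time $T$.

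We claim that $Z^h$ is a supermartingale. A newly opened cell enters with factor $1$. The ratio $Z^h_t/Z^h_{t-1}$ equals
$$\prod_c\big(1-q_c+q_ce^{M_c(t)-M_c(t-1)}\big)$$
over the active cells, with weights $q_c\in[0,1]$ known before playthrough $t$. Distinct active cells have distinct sequences. Expanding the product therefore gives a convex combination of the exponentials in Lemma A.1, which proves the claim.

Now use (1), together with $\log(1+\pi e^M)\ge(M-\log(1/\pi))_+$ and $\log(1+\pi)\le\pi$. With probability at least $1-\delta/3$, for all $T$,
$$\sum_c\big(M_c(T)-\log(1/\pi_c)\big)_+\le H\log(3/\delta)+1\le H\iota .$$
Recall that $g_t\ge0$, that $\tilde g_t$ vanishes outside $S_t$, and that $1/\lambda\le2n_T/H$ for every opened cell. Hence, for every strategy $x$ of the full game,
$$\sum_{t\le T}\langle x,\tilde g_t-g_t\rangle\le\sum_{c=(s,\lambda)}\frac{x(s)}{\eta\lambda}\big(M_c(T)-\log(1/\pi_c)\big)\le\frac{2n_T\iota}{\eta}. \tag{3}$$

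Finally, $|\ell_t|\in[0,H]$ has conditional mean $\langle x^t,g_t\rangle$. By Hoeffding's lemma and Ville's inequality, with probability at least $1-\delta/3$, for all $T$,
$$\sum_{t\le T}\big(\langle x^t,g_t\rangle-|\ell_t|\big)\le\frac{\eta HT}8+\frac{H\iota}\eta. \tag{4}$$
Adding (3) and (4) and using $H\le n_T$ gives $R_T\le\bar R_T$. ∎

### A.2 Theorem 5.4

Let $Q_t=\sum_{s\in S_t}(x^t(s)+\kappa_t)\hat g_t(s)$. Apply Lemma A.1 to each class with $\alpha=\eta\kappa_t/2$, which (2) permits, and then apply (1). Since $\kappa_t\sum_{s\in S_t}g_t(s)\le H$, with probability at least $1-\delta/3$, for all $T$,
$$\sum_{t\le T}\kappa_t\sum_s\hat g_t(s)\le HT+\frac{2H\iota}\eta .$$
Also $\langle x^t,\hat g_t\rangle\le|\ell_t|\le H$. On this event, therefore,
$$\sum_{t\le T}Q_t\le2HT+\frac{2H\iota}{\eta}. \tag{5}$$

By (2), each cell contributes at most $8L_T/\eta$ to the bonus of the played strategies. So
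$$\sum_{t\le T}\langle x^t,b_t\rangle\le\frac{12n_TL_T^2}{\eta}. \tag{6}$$

Definition 5.1 gives the identity
$$|\ell_t|-\langle x^t,\tilde g_t\rangle=\sum_{s\notin S_t}\ell_t(s)+\eta\sum_{s\in S_t}\lambda_t(s)\hat g_t(s)+\langle x^t,b_t\rangle .$$
A sequence that is charged while undiscovered is discovered in that playthrough. The first term thus sums over $t\le T$ to at most $|S_T|+H=n_T$, where $H$ accounts for playthrough $T$. The second term is at most $\eta Q_t$. By (5) and (6),
$$U_T\le n_T+2\eta HT+2H\iota+\frac{12n_TL_T^2}\eta+\frac{\eta HT}8+\frac{3n_T\iota}\eta .$$
Since $n_T+2H\iota\le3n_T\iota/\eta$, the theorem follows. ∎

### A.3 Theorem 6.2

We allow $\kappa$ to depend on the sequence, for later use.

**Lemma A.2.** *Let $S_t$ and $w_t>0$ be nondecreasing in $t$, and let $\kappa_t(s)>0$ be nonincreasing. Put $\psi_t(x)=w_t\sum_{s\in S_t}\phi_{\kappa_t(s)}(x(s))$, and let $x^t$ minimize $\langle x,\sum_{\tau<t}f_\tau\rangle+\psi_t(x)$. Suppose that $f_t$ is supported on $S_t$ and that $-f_t(s)(x^t(s)+\kappa_t(s))\le w_t/4$. Then, for every strategy $x$,*
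$$\sum_{t\le T}\langle x^t-x,f_t\rangle\le w_T\sum_{s\in S_T}\log\Big(e+\frac e{\kappa_T(s)}\Big)+\sum_{t\le T}\frac2{w_t}\sum_{s\in S_t}x^t(s)\big(x^t(s)+\kappa_t(s)\big)f_t(s)^2 .$$

*Proof.* On $[0,1]$ we have
$$0\le\phi_\kappa\le\phi_\kappa(0)=\frac{\log(1+\kappa)}\kappa+\log\Big(1+\frac1\kappa\Big)\le\log\Big(e+\frac e\kappa\Big).$$
Moreover, $\phi_\kappa$ increases as $\kappa$ decreases. So $0\le\psi_t\le\psi_{t+1}$. Since $\phi_\kappa'(0^+)=-\infty$, the minimizer $x^t$ is positive on $S_t$.

Let $B$ be the Bregman divergence of $\phi_\kappa$. We claim that if $p>0$ and $-f(p+\kappa)\le w/4$, then
$$\sup_{v\ge0}\big[f\cdot(p-v)-wB(v,p)\big]\le\frac2w\,p(p+\kappa)f^2. \tag{7}$$
On $(0,2p]$ we have $\phi_\kappa''\ge1/(4p(p+\kappa))$. The bracket is concave in $v$, and its derivative at $v=2p$ is at most $-f-w/(4(p+\kappa))\le0$. So we may restrict to $v\le2p$. There $B(v,p)\ge(v-p)^2/(8p(p+\kappa))$, and maximizing the resulting quadratic proves (7).

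Let $\Phi_t$ be the minimum value at time $t$, and let $E_t$ be the $t$th term of the last sum in the statement. First-order optimality of $x^t$ and (7) give, for every strategy $x$,
$$\Big\langle x,\sum_{\tau\le t}f_\tau\Big\rangle+\psi_t(x)\ge\Phi_t+\langle x^t,f_t\rangle-E_t .$$
For $t<T$, take $x=x^{t+1}$, so that the left side is at most $\Phi_{t+1}$. For $t=T$, take the comparator. Summing and using $\Phi_1\ge0$ proves the lemma. ∎

Apply the lemma with $f_t=\tilde g_t$ and $w_t=32L_t/\eta$. By (2), $b_t(s)(x^t(s)+\kappa_t)\le8L_t/\eta=w_t/4$, so its hypothesis holds. Since $\log(e+e/\kappa_T)\le L_T$, the first term is at most $32n_TL_T^2/\eta$.

For the second term, use $\tilde g_t^2\le\hat g_t^2+b_t^2$ and $x^t(s)\hat g_t(s)\le1$ to obtain
$$E_t\le\frac\eta{16}Q_t+\frac12\langle x^t,b_t\rangle .$$
On the event (5), and using (6),
$$\max_x\sum_{t\le T}\langle x^t-x,\tilde g_t\rangle\le\frac{38n_TL_T^2}{\eta}+\frac{\eta HT}8+\frac{H\iota}8 .$$
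The bound of Theorem 5.4 holds on the same event. Adding the two bounds and applying Theorem 5.3 completes the proof. ∎

### A.4 Corollaries 6.3 and 6.4

For Corollary 6.3, condition on the event of Theorem 6.2 for all players. Correctness is then immediate. Since $3\eta H=\varepsilon/4$, the stopping rule is met at any time $T$ with $T\ge48Hn_{i,T}(50L_{i,T}^2+7\iota)/\varepsilon^2$ for all $i$. It was not met one step before stopping, which gives the bound.

For Corollary 6.4, let $k=\lfloor\log_2n_t\rfloor\ge1$ and $j=\lfloor\log_2t\rfloor$, where $n_t$ counts discoveries over the whole run. Start a new *epoch* whenever $k$ or $j$ changes. In each epoch, run a fresh copy of Algorithm 6.1 with
$$\eta=\min\Big\{1,\sqrt{2^{k-j}(k^2+j)}\Big\}.$$
The algorithm does not depend on $\delta$. At time $t$, we may therefore evaluate the certified regret of every epoch with $\delta=t^{-3}$. Cap each value at the length of its epoch, and let $t\varepsilon_t$ be their sum.

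There are at most $t$ epochs, and regret is subadditive over epochs. With probability at least $1-t^{-2}$, Theorem 6.2 holds in all of them, and so $R_t\le t\varepsilon_t$. An epoch has length at most $2^j$, and it contributes
$$O\bigg(\sqrt{2^{k+j}}\Big(\sqrt{k^2+j}+\frac{\log t}{\sqrt{1+j}}\Big)\bigg).$$
This follows from Theorem 6.2 if $\eta<1$, and from the cap if $\eta=1$.

Let $(k_*,j_*)$ be the current pair. The numbers $r=k_*+j_*-k-j$ are distinct across epochs, and $(1+j_*)/(1+j)\le1+r$. Each epoch therefore contributes
$$O\Big(2^{-r/2}\sqrt{1+r}\cdot\sqrt{n_tt(\log^2n_t+\log t)}\Big).$$
Summing over $r$ finishes the proof. ∎

### A.5 Proposition 6.6

We use the balanced strategy (Farina et al. 2020; Bai et al. 2022; Fiegel et al. 2023). Let $d(s)$ count the sequences in the subtree of $s$, including $s$. Let $\xi$ play $a$ at $I$ with probability proportional to $d(Ia)$. Induction from the leaves gives
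$$\sum_s\frac{x(s)}{\xi(s)}=D\quad\text{for every strategy }x. \tag{8}$$
In particular, $\xi(s)\ge1/D$.

Run the update of Lemma A.2 with $S_t=S$, $w_t=1/\eta$, $\kappa_t(s)=\xi(s)$, and $f_t(s)=\ell_t(s)/(x^t(s)+\eta\xi(s))$. Put $Q_t=\langle x^t+\xi,f_t\rangle$. Then
$$\sum_{t\le T}\langle x^t-x,f_t\rangle\le\frac{D\log(5D)}\eta+2\eta\sum_{t\le T}Q_t,\qquad|\ell_t|-\langle x^t,f_t\rangle\le\eta Q_t .$$

Apply Lemma A.1 with $\alpha=\eta\xi$, first to all of $S$ and then to each single sequence. Since $\xi$ is a strategy, $\langle\xi,g_t\rangle\le1$. With probability at least $1-2\delta/3$, for all $T$ and $s$,
$$\sum_{t\le T}Q_t\le2T+\frac\iota\eta,\qquad\sum_{t\le T}\big(f_t(s)-g_t(s)\big)\le\frac{\log(3D/\delta)}{\eta\xi(s)} .$$
By (8), the second inequality gives $\sum_t\langle x,f_t-g_t\rangle\le D\log(3D/\delta)/\eta$ for all $x$. Adding these bounds to (4) proves the proposition. ∎

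### A.6 Theorem 6.7

Let $d$ be the total number of sequences discovered so far. Let both players use the balanced strategies of their discovered trees, recomputed after each discovery. Stop after $\lceil4d^2\varepsilon^{-1}\log(2d^2/\delta)\rceil$ consecutive playthroughs without a discovery. This stage takes $O(D^3\varepsilon^{-1}\log(D/\delta))$ playthroughs.

By a union bound over $d$, with probability at least $1-\delta/2$, the final balanced profile reaches an undiscovered infoset with probability at most $\varepsilon/(4d^2)$. At the first such node on a path, both players' sequences are discovered, and each has balanced probability at least $1/d$. So *every* profile reaches an undiscovered infoset with probability at most $\varepsilon/4$.

Now truncate the game at undiscovered infosets, with reward $0$ for Player 1 and $1$ for Player 2. The truncated game has known trees and can be simulated. Self-play with Proposition 6.6 finds an $\varepsilon/2$-equilibrium of it in $O(D\log(D/\delta)/\varepsilon^2)$ playthroughs, with probability $1-\delta/2$. Truncation changes the value of every profile by at most $\varepsilon/4$, so any extension of this profile is an $\varepsilon$-equilibrium of the original game. ∎

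## Appendix B: Counterexample to a Single Logarithm

We prove Theorem 6.5 by bounding $r$ in two ways.

### B.1 The Term $\log(1/\delta)$

Let two copies of the learner play the games of Theorem 4.1 with $m=\lfloor(D-1)/2\rfloor$. They find a $(2r/T)$-equilibrium with probability at least $1-2\delta$. Either $r\ge T/16$, or that theorem gives
$$r^2\ge\frac{mT}{512}\log\frac m{120\delta}.$$
In both cases, $r=\Omega\big(\sqrt{DT\log(1/\delta)}\big)$.

### B.2 The Term $\log^2D$

Let $m$ be the largest power of two with $(m+1)^2\le D$, and set
$$K=\log_2m-1,\qquad q=\Big\lceil\frac{32T}{m^2K}\Big\rceil,\qquad\Delta=\sqrt{\frac{\log m}{64q}} .$$
The assumption on $T$ gives $\log m\le q\le64T/(m^2K)$. Hence $\Delta\le1/8$ and $\Delta T=\Omega(\sqrt{DT}\log D)$. Split time into $m$ *slots* of length $\tau=\lfloor T/m\rfloor$, adding the remainder to the last slot. All $o(1)$ terms below are as $m\to\infty$.

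**The tree.** The learner has *hubs* $V_1,\dots,V_m$, each with two actions $\mathsf e$ and $\mathsf c$. She also has *pools* $P_1,\dots,P_m$, each with $m$ actions. This makes $(m+1)^2$ sequences. Hub $V_1$ is at the root, and $P_a$ is a child of $V_a\mathsf e$.

For $b\ge2$, draw $J_b\in\{0,\dots,K\}$ independently, with
$$\Pr[J_b=k]=\frac{2^{-k}}{2K}\qquad(1\le k\le K).$$
Process $b$ in increasing order. Suppose that $J_b=k\ge1$, that $b-2^k\ge1$, and that no hub is yet attached to $V_{b-2^k}\mathsf e$. Then attach $V_b$ to that sequence. Otherwise, attach $V_b$ to $V_{b-1}\mathsf c$.

After each of the learner's actions, the opponent either moves to a child infoset or ends the game with reward $0$ or $1$. This defines a finite game with perfect recall.

**The opponent.** In slot $b$, if the learner's current sequence has an attached hub of index at most $b$, the opponent moves there. Failing that, he moves from $V_a\mathsf e$ to $P_a$. In all other cases he ends the game, giving reward $1$ with probability $1/2$, except as follows.

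For $a\le m/2$ and $1\le k\le K$, the *window* $W_{a,k}$ of pool $P_a$ consists of slots $a+2^{k-1},\dots,a+2^k-1$. There are $mK/2$ windows, and those of any one pool are disjoint. For each window, *mark* each action of its pool independently with probability $m^{-1/2}$. During the window, a marked action gives reward $1$ with probability $1/2+\Delta$, until the learner has played it $q$ times in that window.

Play through slot $b$ is independent of $J_{b+1},\dots,J_m$.

**The learner gains little.** Define the *surplus* of a strategy at time $t$ as its expected reward minus $1/2$. Surplus always lies in $[0,\Delta]$. The expected number of marks is $(mK/2)\sqrt m$, and each is good for at most $q$ plays. The learner's expected total surplus is thus at most
$$\Delta\cdot\frac{mK}2\cdot\sqrt m\cdot q\le\frac{32\Delta T}{\sqrt m}. \tag{9}$$

**Most windows hide a good action.** Call a window *crowded* if at least $m/2$ of its pool's actions are played at least $q$ times in it. At most $2T/(mq)\le mK/16$ windows are crowded, which is one eighth of them. Call a window *missed* if some marked action is played fewer than $q$ times in it.

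**Lemma B.1.** *A given window is neither crowded nor missed with probability $o(1)$.*

*Proof.* For each action $j$ of the pool, generate in advance its first $q$ rewards in the window. Let $\Lambda_j$ be the likelihood ratio, marked against unmarked, of those that the learner observes.

Along the $q$ rewards, the reciprocal likelihood ratio is a martingale if $j$ is marked, and a submartingale otherwise. In either case, its final mean is at most
$$(1-4\Delta^2)^{-q}\le e^{8\Delta^2q}=m^{1/8}.$$
Doob's maximal inequality gives $\Pr[\Lambda_j<m^{-1/4}]\le m^{-1/8}$. By Markov's inequality, except with probability $4m^{-1/8}$, fewer than $m/4$ actions have $\Lambda_j<m^{-1/4}$. If in addition the window is not crowded, then at least $m/4$ actions have $\Lambda_j\ge m^{-1/4}$ and were played fewer than $q$ times.

Condition on the tree, the learner's transcript, and the marks of all other windows. The likelihood factorizes over this window's marks, so they remain independent, with odds multiplied by $\Lambda_j$. Each of the $m/4$ actions above is then marked with probability at least $m^{-3/4}$. The probability that none of them is marked is at most $\exp(-m^{1/4}/4)$. ∎

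Let $A_{a,k}$ be the event that $W_{a,k}$ is missed and that no hub of index less than $a+2^k$ is attached to $V_a\mathsf e$. The second condition fails with probability at most $1/(2K)$. So, for large $m$,
$$\sum_{a,k}\Pr[A_{a,k}]\ge\frac{mK}2\Big(\frac78-o(1)\Big)\ge\frac{3mK}8. \tag{10}$$

**One strategy collects many missed windows.** Consider the chain of hubs from the root to $V_m$. Let $F_b$ be the event that no $b'>b$ has $J_{b'}\ge1$ and $b'-2^{J_{b'}}<b$. On $F_b$, no link of the chain skips over index $b$, so the chain contains $V_b$. A union bound gives
$$\Pr[F_b]\ge1-\sum_{k=1}^K2^k\cdot\frac{2^{-k}}{2K}=\frac12 .$$

Write $b=a+2^k$, and suppose that $A_{a,k}$, $\{J_b=k\}$ and $F_b$ all occur. Then the chain passes through $V_a\mathsf e$ directly to $V_b$. Throughout $W_{a,k}$, a strategy that follows the chain is sent from $V_a\mathsf e$ to $P_a$. There it can play a marked action that the learner never exhausts, earning surplus $\Delta\tau2^{k-1}$ over the window.

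Different links of the chain involve different pools and disjoint slots. A single pure strategy therefore earns all of these amounts.

The three events are independent: $A_{a,k}$ is determined by the marks and by what happens before slot $b$, the second event by $J_b$, and $F_b$ by the later draws. By (10), the best strategy in hindsight has expected total surplus at least
$$\sum_{a,k}\Delta\tau2^{k-1}\cdot\Pr[A_{a,k}]\cdot\frac{2^{-k}}{2K}\cdot\frac12\ge\frac3{64}\Delta\tau m .$$

Subtracting (9) and using $\tau m=(1-o(1))T$, we get $\mathbb ER_T\ge\Delta T/25$ for large $m$. Since $R_T\le\Delta T$ always,
$$\Pr[R_T\ge\Delta T/50]\ge1/50>\delta .$$
By averaging, this holds for some fixed tree and fixed marks. Hence $r\ge\Delta T/50=\Omega(\sqrt{DT}\log D)$. Together with Section B.1, this proves Theorem 6.5. ∎
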